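\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thm1}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}
\def\Hom{\operatorname{Hom}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\p{\partial}

\begin{document}
\title[Vassiliev invariants of Legendrian and of framed knots]
{When Vassiliev Invariants of Legendrian and of Framed Knots Coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tchernov proved that Legendrian and framed knots in a cooriented contact $3$-manifold have the same Vassiliev invariants if the Euler class of the contact bundle vanishes on all tori. We show that for closed manifolds this condition is also necessary, for every nonzero coefficient group, with the single exception of the $3$-torus, where it can be dropped.

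We also give a necessary and sufficient condition for a single component of the space of Legendrian curves, in terms of loops of diffeomorphisms of the manifold. In some examples the two theories agree over $\Q$ and differ over $\Z/p$.
\end{abstract}
\maketitle

\section{Introduction}
We begin with a summary of the results. The terminology is explained in Section~\ref{definitions}.

Let $(M,C)$ be a cooriented contact $3$-manifold with Euler class $e$, and let $\cA$ be an Abelian group. A component $\cL$ of the space of Legendrian curves lies in a component $\cF$ of the space of framed curves. Restriction defines a homomorphism $\phi$ from the $\cA$-valued Vassiliev invariants of framed knots in $\cF$ to those of Legendrian knots in $\cL$.

Tchernov~\cite{T1}, generalizing results of Fuchs and Tabachnikov~\cite{FT} and of Hill~\cite{Hill}, proved that $\phi$ is an isomorphism if $e$ vanishes on all classes represented by maps $S^1\times S^1\to M$. He also found two families of examples where $\phi$ is not onto. Our first result is the exact form of his theorem.

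\begin{thm1}
Let $M$ be closed and $\cA\neq0$. Then $\phi$ is an isomorphism for all components $\cL$ if and only if either $e$ vanishes on all classes represented by maps of the torus, or $M$ is the $3$-torus.
\end{thm1}

(See Theorem~\ref{global}.)

The question can also be answered one component at a time. A loop in $\cF$ sweeps out a torus in $M$. Call the loop \emph{ambient} if it is obtained by applying a loop of diffeomorphisms of $M$ to one curve.

\begin{thm1}
Let $M$ be closed. For a given $\cL$, the map $\phi$ is an isomorphism for all $\cA$ if and only if every value taken by $e$ on the torus of a loop in $\cF$ is also taken on the torus of an ambient loop. The ``if'' part holds for open $M$ as well.
\end{thm1}

(See Theorem~\ref{component}. The values on ambient loops are computed in Proposition~\ref{ambient}.)

For a given $\cL$ and a \emph{given} $\cA$, Theorem~\ref{main} decides the question for closed $M$ in all cases but one, which is described in Remark~\ref{open}. The answer does depend on $\cA$.

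\begin{thm1}
There is a contact structure on $(S^1\times S^2)\#(S^1\times S^2)$ that has, for every $m\geq1$, a component $\cL$ for which $\phi$ is an isomorphism exactly when $\cA$ has no $m$-torsion.
\end{thm1}

(See~\ref{twohandles}, where we also answer a question of Cahn and Chernov.)

The closest earlier results are the following. Tchernov~\cite{T2} proved that Legendrian and pseudo-Legendrian knots always have the same Vassiliev invariants. Cahn and Chernov~\cite{CC} described the pseudo-Legendrian knots in a given framed isotopy class by comparing the values of $e$ on self-homotopies and on self-isotopies of the knot. We rely on both papers, and the ``if'' part of Theorem~2 follows quickly from them. They do not tell whether pseudo-Legendrian knots that are different can be distinguished by Vassiliev invariants. Our main task is to construct such invariants.

When the obstruction comes from tori we use invariants of order one, of the kind studied in~\cite{T1,KL,Sch,Va}. When it comes from spheres, order one is not always enough (see~\ref{contractible}), and we use a twisted Alexander polynomial whose coefficient system is selected by the Legendrian structure. Torsions of pseudo-Legendrian knots were considered earlier, in a different form, by Benedetti and Petronio~\cite{BP}.

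\section{Conventions and definitions}\label{definitions}
The manifold $M$ is smooth, connected, oriented and has no boundary. It is compact only when we call it closed. Homology has integer coefficients unless stated otherwise.

A \emph{curve} is an immersion $S^1\to M$, and a \emph{knot} is an embedded curve. Fix a vector field $V$ coorienting $C$. A curve is \emph{pseudo-Legendrian} if it is nowhere tangent to $V$. Such curves, and in particular Legendrian curves, are framed by $V$. A framed knot type is \emph{simple}~\cite{CC} if any two of its pseudo-Legendrian representatives that are homotopic through pseudo-Legendrian curves are also isotopic through pseudo-Legendrian knots.

An invariant has \emph{order $\leq n$} if its alternating sum over the resolutions of any singular knot with $n+1$ transverse double points is zero. As in~\cite{T1}, $V_n^{\cL}$ and $W_n^{\cF}$ are the groups of $\cA$-valued invariants of order $\leq n$ of Legendrian knots in $\cL$ and of framed knots in $\cF$, and $\phi\colon W_n^{\cF}\to V_n^{\cL}$ is the restriction. When no order is mentioned, ``$\phi$ is an isomorphism'' means that this holds for all $n$.

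Fix a knot $K_*\in\cF$. Put $G=\pi_1(M,K_*(1))$, and let $g\in G$ and $[K]\in H_1(M)$ be the classes of $K_*$. The centralizer of $a\in G$ is denoted by $Z(a)$. A loop $\gamma$ in $\cF$ sweeps out a class $T_\gamma\in H_2(M)$, and we write $e(\gamma)=e(T_\gamma)$. If $\gamma$ is based at $K_*$, the path of the point $1\in S^1$ is the \emph{trace} of $\gamma$. It lies in $Z(g)$.

Let $P\subset H_2(M)$ be the image of $\pi_2(M)$, and define $\kappa\colon P\to\Z$ by the intersection number $\kappa(S)=[K]\cdot S$. We use three subgroups of $\Z$:
\[
E=\{e(\gamma):\gamma\text{ a loop in }\cF\},\qquad
E_0=\{e(\gamma):\gamma\text{ ambient}\},\qquad E_s=e(P).
\]
Here $\gamma$ is ambient if $\gamma(u)=f_u(K_*)$ for a smooth loop $f_u$ of diffeomorphisms based at the identity. The class $T_\gamma$ then depends only on $f_u$ and $[K]$. Both $E_0$ and $E_s$ lie in $E$ (see~\ref{loops}). Condition~$(*)$ of~\cite{T1} says that $E=0$.

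If $M$ is closed, we write $M=N\#R$, where $R$ is a connected sum of $r\geq0$ copies of $S^1\times S^2$ and $N$ has no such summands. Then $H_2(M)=H_2(N)\oplus P$, and $P=H_2(R)\cong\Z^r$.

\section{Criteria for the isomorphism of the groups of Vassiliev invariants}

\subsection{A fixed component}
The map $\phi$ is always injective (Proposition~\ref{marked}). If it is not onto, then by \cite[Theorem~3.1.1]{T1} some Vassiliev invariant distinguishes two Legendrian knots of $\cL$ that are isotopic as framed knots.

\begin{thm}\label{main}
Let $\cA\neq0$.
\begin{description}
\item[a] If $E=E_0+E_s$ and $\Hom(E/E_0,\cA)=0$, then $\phi$ is an isomorphism.
\item[b] If $M$ is closed and $E\neq E_0+E_s$, then $\phi$ is not onto for any $n\geq1$.
\item[c] Let $M$ be closed, $E=E_0+E_s$ and $\Hom(E/E_0,\cA)\neq0$. Assume that $\cA$ has torsion, or $\kappa\neq0$, or $[K]$ has finite order. Then $\phi$ is not onto for all large $n$.
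\end{description}
\end{thm}

For the proof see Subsections~\ref{proofa}, \ref{proofb} and~\ref{proofc}.

\begin{prop}\label{ambient}
Let $M$ be closed.
\begin{description}
\item[a] If $M$ is aspherical, then $E_0$ is the set of values $e(\gamma)$ on the loops whose trace is central in $G$.
\item[b] Otherwise $E_0$ is generated by the numbers $\kappa(S)e(S')-\kappa(S')e(S)$, where $S,S'\in P$. In particular $E_0\subset E_s$.
\end{description}
\end{prop}

For the proof see Subsection~\ref{proofambient}.

\begin{thm}\label{component}
For closed $M$ the following are equivalent.
\begin{description}
\item[a] $\phi$ is an isomorphism for every $\cA$.
\item[b] $E=E_0$.
\item[c] Every framed knot type in $\cF$ is simple.
\end{description}
The implications {\bf b}$\,\Rightarrow\,${\bf c}$\,\Rightarrow\,${\bf a} hold for all $M$.
\end{thm}

For the proof see Subsection~\ref{prooflast}.

\begin{rem}\label{open}
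For closed $M$, Theorem~\ref{main} leaves one case undecided: $\cA$ is torsion free, $E=E_s\neq0$, $\kappa=0$ and $[K]$ has infinite order. There we show that $\phi$ is not onto over every $\Z/p$, but we do not know what happens over $\Z$ or $\Q$. This case cannot occur if $M$ is prime or $H_1(N)$ is finite, and it does not affect Theorems~\ref{component} and~\ref{global}. For open manifolds we prove only the sufficient conditions.
\end{rem}

\subsection{All components at once}
\begin{thm}\label{global}
Let $M$ be closed and $\cA\neq0$. Then $\phi$ is an isomorphism for every $\cL$ if and only if $M\cong T^3$ or $e$ vanishes on every class represented by a map $S^1\times S^1\to M$.
\end{thm}

For the proof see Subsection~\ref{prooflast}.

\section{Examples}
Every class in $2H^2(M)$ is the Euler class of a cooriented contact structure \cite[Section~4]{T1}, so the structures considered below exist.

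\subsection{Aspherical manifolds}
\begin{emf}
For closed aspherical $M$ we have $E_s=0$. Hence either $\phi$ is an isomorphism for all $\cA$, or it fails to be onto in order one for all $\cA\neq0$. On $T^3$ the first alternative always holds. On an oriented circle bundle over a closed oriented surface of genus at least two, it holds whenever the projection of $g$ is nontrivial and not a proper power, since then $Z(g)$ is generated by $g$ and the central fiber. If $g$ is the fiber, then $E_0=0$, and it holds only when $E=0$.
\end{emf}

\subsection{Manifolds with nonseparating spheres}
\begin{emf}\label{twohandles}
Let $M=(S^1\times S^2)\#(S^1\times S^2)$, with spheres $S_1,S_2$. Take $e(S_1)=2$, $e(S_2)=0$, $\kappa(S_1)=1$ and $\kappa(S_2)=m\geq1$. Then $E=E_s=2\Z$ and $E_0=2m\Z$. By Theorem~\ref{main}, $\phi$ is an isomorphism exactly when $\Hom(\Z/m,\cA)=0$. This proves Theorem~3.

A framed self-isotopy $\gamma$ of any knot in $\cF$ has $\kappa(T_\gamma)=0$ by Lemma~\ref{intersection}, and so $e(\gamma)\in2m\Z$. Thus the values of $e$ on self-isotopies form a subgroup of index exactly $m$ in $E$. By \cite[Corollary~3]{CC} this index counts the pseudo-Legendrian knot types with a given framed type and a given pseudo-Legendrian homotopy class. Cahn and Chernov ask after that corollary whether it can be different from $1$ and $\infty$. We see that every value occurs.
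\end{emf}

\begin{emf}\label{contractible}
Let $M$ be closed, let $E_s\neq0$, and let $\cF$ consist of contractible curves. Then $E=E_s$ and $E_0=0$, so $\phi$ is not onto for any $\cA\neq0$. However, it is onto in order one. Indeed, in the notation of Subsection~\ref{proofa}, for $x$ of order $\leq1$ the difference $\tau x-x$ is constant. It vanishes on the unknot, which can sweep out any embedded sphere by an isotopy.
\end{emf}

\section{Proofs}
\subsection{Preliminary facts and lemmas}

\begin{emf}\label{loops}{\em Loops of framed curves.\/}
By the Smale--Hirsch $h$-principle, $\cF$ is weakly equivalent to a component of the free loop space of the frame bundle $M\times SO(3)$. Therefore every self-homotopy of the map $K_*$ can be deformed into $\cF$, and the trace maps $\pi_1(\cF)$ onto $Z(g)$. Its kernel is generated by a full rotation of the framing and by the image of $\pi_2(M)$. Every class in $P$ is swept out by a loop that moves only a prescribed small arc of the curve. We call such a loop a \emph{lasso}.

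Hopf's isomorphism $H_2(M)/P\cong H_2(G)$ gives the following fact.

\smallskip
\noindent{\bf (H)} If $g$ and the trace of $\gamma$ lie in a subgroup $G'\subset G$ with $H_2(G')=0$, then $T_\gamma\in P$. This applies to cyclic groups and to the Klein bottle group.
\end{emf}

\begin{lem}\label{intersection}
Let $M$ be closed.
\begin{description}
\item[a] The signed number of crossing changes in a generic loop $\gamma$ in $\cF$ is $\pm[K]\cdot T_\gamma$, with a universal sign.
\item[b] For a loop $f_u$ of diffeomorphisms let $\Theta\colon H_1(M)\to H_2(M)$ send a cycle to the class it sweeps out. Then $x\cdot\Theta(y)=-y\cdot\Theta(x)$.
\end{description}
\end{lem}

\begin{proof}
The graph of $\gamma$ is an immersed torus in $S^1\times M$. Its double points are the crossing changes, and the framing trivializes its normal bundle. Its class is $[S^1]\times[K]+T_\gamma$, whose square is $\pm2[K]\cdot T_\gamma$. This gives {\bf a}. For {\bf b}, note that $[S^1]\times x$ and $[S^1]\times y$ have zero intersection, and apply the diffeomorphism $(u,w)\mapsto(u,f_u(w))$.
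\end{proof}

\begin{emf}{\em Marked knots.\/}
Let $\widetilde\cF\to\cF$ be the covering corresponding to the kernel of $e\colon\pi_1(\cF)\to\Z$. Its deck group is $E$, and it does not depend on the choice of $K_*$. A point of $\widetilde\cF$ is a \emph{marked curve}. It is a curve $K$ together with a path from $K_*$ to $K$, where two paths are identified if $e$ vanishes on the loop they form. Isotopies and invariants of order $\leq n$ of marked knots are defined inside $\widetilde\cF$.
\end{emf}

The next proposition restates results of~\cite{T2} and~\cite{CC}.

\begin{prop}\label{marked}
The group $V_n^{\cL}$ is isomorphic to the group of invariants of order $\leq n$ of marked knots. Under this isomorphism $\phi$ is the inclusion of the subgroup of $E$-invariant elements.
\end{prop}

\begin{proof}
Take $K_*\in\cL$, and let $\cL_p\supset\cL$ be the component of the space of pseudo-Legendrian curves. By \cite[Theorem~1]{T2}, restriction identifies the invariants of order $\leq n$ of knots in $\cL_p$ with $V_n^{\cL}$.

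Let $\gamma$ be a path in $\cF$ with pseudo-Legendrian ends. Define $e(\gamma)$ as the Euler number of $C$ over the swept annulus, relative to the projections to $C$ of the velocity vectors of the two ends. This number is additive, agrees with the earlier one on loops, and vanishes on pseudo-Legendrian paths. Hence paths in $\cL_p$ give well-defined markings of the curves of $\cL_p$.

We use the following facts from \cite[Sections~3 and~4]{CC}. Adding pairs of small kinks to a pseudo-Legendrian curve $K$ gives curves $K^i$, $i\in\Z$, each joined to $K$ by a local framed isotopy with $e=\pm2i$. A pseudo-Legendrian knot that is framed isotopic to $K$ is pseudo-Legendrian isotopic to some $K^i$. The knots $K^i$ and $K$ are pseudo-Legendrian isotopic if and only if $2i=e(\gamma)$ for some framed self-isotopy $\gamma$ of $K$. The last two statements also hold with homotopies in place of isotopies.

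Since $e$ is an even class, it follows that $e(\gamma)$ is even for every path. Suppose that $\gamma$ is a framed isotopy from $K$ to $K'$ with $e(\gamma)=0$. Closing it up through $K^i$ gives a self-isotopy with $e=\pm2i$, so $K$ and $K'$ are pseudo-Legendrian isotopic. The same argument applies to homotopies. In particular, knots of $\cL_p$ that are isotopic as marked knots are isotopic in $\cL_p$.

Conversely, take a marked knot, possibly singular. Perturb it to be pseudo-Legendrian, and add kinks so that $V$ induces the given framing. Then apply the operation $K\mapsto K^i$ to make $e$ vanish on the marking path. The result lies in $\cL_p$ and is isotopic to the given marked knot. So marked knots and knots in $\cL_p$ have the same invariants of order $\leq n$. The $E$-invariant ones are exactly those that descend to $\cF$.
\end{proof}

\begin{emf}\label{list}{\em Aspherical manifolds.\/}
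We use geometrization and the standard consequences collected in~\cite{AFW}. Let $M$ be closed and aspherical with $b_1(M)>0$. Then $M$ is of one of the following types.
\begin{enumerate}
\item $M$ is neither Seifert fibered nor a torus bundle.
\item $M$ is Seifert fibered over a nonorientable hyperbolic orbifold.
\item $M$ is Seifert fibered over an orientable hyperbolic orbifold, or is a circle bundle over $T^2$ with nonzero Euler number.
\item $M$ is a torus bundle whose monodromy $B$ has trace $\neq2$. Here $G=\Z^2\rtimes_B\langle s\rangle$.
\item $M=T^3$.
\end{enumerate}
Indeed, if $M$ is Seifert fibered over a Euclidean orbifold, then $G$ is virtually nilpotent, and $M$ is a torus bundle by Stallings' fibration theorem. Torus bundles with monodromy of trace $2$ are of type (3) or (5).

In types (2) and (3) let $f$ be the regular fiber and put $\Gamma=G/\langle f\rangle$. The center of $G$ is trivial in type (1), by the Seifert fiber space theorem, and in type (2). It is $\langle f\rangle$ in type (3), and $\{s^j:B^j=I\}$ in type (4). So the center is cyclic unless $M=T^3$. Every central element is the trace of a loop of diffeomorphisms, namely a rotation of the fibers, the suspension flow, or a translation.

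We also need the centralizer theorem (\cite{Fr}, \cite[Section~2.5]{AFW}): a noncyclic centralizer of a nontrivial element is conjugate to the group of a JSJ torus or to a centralizer in a Seifert piece. In particular, centralizers in $G$ are finitely generated.
\end{emf}

\subsection{Proof of Proposition~\ref{ambient}}\label{proofambient}
We may assume that $b_1(M)>0$, since otherwise $H_2(M)=0$. The trace of a loop of diffeomorphisms is central. If $M$ is aspherical, then $T_\gamma$ is determined by the trace, and {\bf a} follows from~\ref{list}.

Let $M$ be not aspherical. Either $M=S^1\times S^2$, or $G$ is a nontrivial free product and has trivial center. In both cases the map $\Theta$ of Lemma~\ref{intersection} takes values in $P$. The skew form $x\cdot\Theta(y)$ therefore vanishes as soon as one argument is orthogonal to $P$. Since $P$ is a direct summand, $\Theta$ is an integer combination of the maps
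\begin{equation}\label{barbell}
y\mapsto(y\cdot S_2)S_1-(y\cdot S_1)S_2,
\end{equation}
where $S_1,S_2$ run over pairs of the disjoint spheres that form the standard basis of $P$. It remains to realize~\eqref{barbell}. We use the $3$-dimensional version of the barbell construction of Budney and Gabai~\cite{BG}.

Let $Y=S^2\times[0,1]$, let $B\subset\operatorname{int}Y$ be a ball, and put $W=Y\setminus\operatorname{int}B$, $S_1=S^2\times0$, $S_2=\p B$. Since $Y$ is parallelizable, there is a family of embeddings $B\to Y$, parametrized by $D^2$ and equal to the inclusion on $\p D^2$, in which the center of $B$ sweeps out a generator of $H_2(Y)$. Extend it to a family $f_v$, $v\in D^2$, of diffeomorphisms of $Y$ that are fixed near $\p Y$, with $f_v$ the identity at a base point of $\p D^2$. Over $\p D^2$ we obtain a loop of diffeomorphisms of $W$ fixing the boundary.

Let $\beta_i$ be an arc in $W$ from $S_i$ to $S^2\times1$, with orientations chosen so that $\beta_i\cdot S_j=\delta_{ij}$. The $3$-chains $\bigcup_vf_v(\beta_i)$ show that $\Theta(\beta_1)=0$ and $\Theta(\beta_2)=\pm S_1$ in $H_2(Y)=H_2(W)/\langle S_2\rangle$. Lemma~\ref{intersection}, applied in the double of $W$, then gives $\Theta(\beta_2)=\pm S_1$ and $\Theta(\beta_1)=\mp S_2$ in $H_2(W)$. Embed $W$ in $M$ as a neighborhood of the two given spheres and an arc joining them, and extend the loop by the identity. This realizes~\eqref{barbell} up to sign.\qed

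\subsection{Proof of statement a of Theorem~\ref{main}}\label{proofa}
An ambient loop gives a framed self-isotopy of every knot in $\cF$. Hence $E_0$ acts trivially on the isotopy classes of marked knots. By Proposition~\ref{marked} we are done if $E=E_0$. Otherwise $E/E_0\cong\Z/m$ is finite, $\cA$ has no $m$-torsion, and $E/E_0$ is generated by some $\tau\in E_s$.

Let $x$ be an invariant of order $\leq n$ of marked knots. A marked singular knot with $n$ double points is joined to its image under $\tau$ by a lasso that does not move the double points. The value of $x$ on such singular knots does not change under crossing changes. So $y=\tau x-x$ has order $\leq n-1$, and it is zero if $n=0$. By induction on $n$ we have $\tau y=y$. Then $0=\tau^mx-x=my$, and so $y=0$.\qed

\subsection{Proof of statement b of Theorem~\ref{main}}\label{proofb}
Choose a prime $p$ and a surjection $E/(E_0+E_s)\to\Z/p$. By~\ref{loops}, its composition with $e$ factors through the trace and gives a surjection
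\[
\chi\colon Z(g)\to\Z/p.
\]
It vanishes on the traces of ambient loops and of loops with $e(\gamma)=0$. By (H), $\chi(z)=0$ whenever $z$ and $g$ lie in a common subgroup with trivial $H_2$. In particular $\chi(g)=0$.

\begin{emf}{\em Labels of double points.\/}
Lift $K_*$ to a map $\widetilde K_*\colon\R\to\widetilde M$ into the universal cover, with $\widetilde K_*(\theta+1)=g\widetilde K_*(\theta)$. Transport this lift along paths starting at $K_*$. A double point of a curve on such a path gives an equality $\widetilde K(\theta_2)=a\widetilde K(\theta_1)$ with $\theta_1<\theta_2<\theta_1+1$. We call $a\in G$ its \emph{label}. The label is defined up to iterates of $a\mapsto ga^{-1}$. Preceding the path by a loop with trace $z$ conjugates the labels by $z$. Finger moves show that every element of $G$ occurs as a label.

Let $\cX\subset G$ be invariant under $a\mapsto ga^{-1}$. For a generic path $\gamma$ let $w_\cX(\gamma)$ be the signed number of its crossing changes with labels in $\cX$. This number is invariant under homotopies of $\gamma$ with fixed ends. Indeed, the only stratum of codimension two consists of curves with two transverse double points, and a small loop around it passes each double point twice, with opposite signs.
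\end{emf}

\begin{lem}\label{orderone}
Suppose that $\cX$ is invariant under conjugation by $\ker\chi$ but not under conjugation by $Z(g)$. Suppose also that $w_{z\cX z^{-1}}$ vanishes on a set of generators of $\pi_1(\cF)$ for every $z\in Z(g)$. Then $\phi$ is not onto for any $n\geq1$ and any $\cA\neq0$.
\end{lem}

\begin{proof}
If $\delta$ is a loop with trace $z$, then $w_\cX(\delta\gamma)=w_\cX(\delta)+w_{z^{-1}\cX z}(\gamma)$. It follows that $w_\cX$ vanishes on all loops, and that $w_\cX(\gamma)$ depends only on the marked knot defined by $\gamma$. The jump of this invariant at a singular knot is $1$ if the label lies in $\cX$, and $0$ otherwise. So it has order $\leq1$ and its jumps are not $E$-invariant. Multiply it by a nonzero element of $\cA$ and apply Proposition~\ref{marked}.
\end{proof}

\begin{lem}\label{generic}
If $M$ is aspherical, there are a homomorphism $\lambda\colon G\to\Z$ and elements $a\in G$ with $|\lambda(a)|$ arbitrarily large, such that $\chi$ vanishes on $Z(a)\cap Z(g)$.
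\end{lem}

\begin{proof}
Since $E\neq0$, we have $b_1(M)>0$, and~\ref{list} applies. As $\chi$ vanishes on the center, $M\neq T^3$. Unless specified otherwise, $\lambda$ is any nonzero homomorphism. A bar denotes the image in $\Gamma$.

{\em Type} (1). If $\chi(z)\neq0$, then $\langle z,g\rangle$ is not cyclic. So $M$ is not hyperbolic, and $G$ acts on the JSJ tree without a global fixed point. By the centralizer theorem every such $z$ fixes a vertex.

The group $G$ is generated by finitely many elements with $\lambda>0$. By Serre's lemma \cite[I.6.5]{Se}, one of them or a product of two of them has no fixed point. Let $a$ be a large power of this element. By the centralizer theorem $Z(a)$ is cyclic, so its nontrivial elements have no fixed points. Hence $Z(a)$ contains no $z$ with $\chi(z)\neq0$.

{\em Type} (2). The group $\Gamma$ acts on the hyperbolic plane without reflections. Take $a$ with $afa^{-1}=f^{-1}$ and $|\lambda(a)|$ large. Then $\bar a$ is a glide reflection. The subgroup of $\Gamma$ preserving its directed axis is infinite cyclic and is generated by a glide reflection. The preimage $G'$ of this subgroup is a Klein bottle group. If $1\neq z\in Z(a)\cap Z(g)$, then $z\in G'$ and $\bar z\neq1$. So $\bar z$ has the same axis as $\bar a$, and $g\in Z(z)\subset G'$. Thus $\chi(z)=0$.

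{\em Type} (3). If $\bar a$ has infinite order, then $Z(a)$ is the preimage of the maximal cyclic subgroup containing $\bar a$, and $Z(z)=Z(a)$ for every $z\in Z(a)\setminus\langle f\rangle$.

Suppose that $g\notin\langle f\rangle$, so that the image of $Z(g)$ in $\Gamma$ is cyclic. There is $a\notin Z(g)$ with $\bar a$ of infinite order and $|\lambda(a)|$ large. If $\lambda(f)=0$, this holds because the elements with large $|\lambda|$ generate $G$. If $\lambda(f)\neq0$, take any $a\notin Z(g)$ with $\bar a$ of infinite order and multiply it by a power of $f$. For such $a$ we have $Z(a)\cap Z(g)=\langle f\rangle\subset\ker\chi$.

Suppose that $g\in\langle f\rangle$. Then $Z(g)=G$, and $\gamma\mapsto e(\gamma)$ defines a nonzero homomorphism $h\colon G\to\Z$ with $h(f)=0$. The rank of $\Hom(\Gamma,\Z)$ is even, so we can choose $\lambda\in\Hom(\Gamma,\Z)$ independent of $h$. Take $a$ with $h(a)=0$ and $|\lambda(a)|$ large. Every element of $Z(a)$ has a nonzero power in $\langle a,f\rangle$. Hence $h$, and with it $\chi$, vanishes on $Z(a)$.

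{\em Type} (4). Let $\lambda$ be the projection to $\langle s\rangle$, and let $a=s^k$ with $k\equiv1\pmod{12}$. A root of unity that is an eigenvalue of $B$ has order dividing $12$. So $1$ is not an eigenvalue of $B^k$, and $Z(a)=\langle s\rangle$. The group $Z(s^j)=\ker(B^j-I)\rtimes\langle s\rangle$ is cyclic, a Klein bottle group, or all of $G$, according as the kernel has rank $0$, $1$ or $2$. In each case $\chi(s^j)=0$ if $g\in Z(s^j)$.
\end{proof}

\begin{emf}{\em The aspherical case.\/}
Here $\pi_1(\cF)$ is finitely generated, since $Z(g)$ is and $\pi_2(M)=0$. Choose finitely many generic generating loops. The homomorphism $\lambda$ takes finitely many values on the labels of their crossings. Choose $a$ as in Lemma~\ref{generic}, so that $\lambda(a)$ and $\lambda(ga^{-1})$ differ from these values and from each other. Put
\[
\cX=\{zaz^{-1},\ zga^{-1}z^{-1}: z\in\ker\chi\}.
\]
This set is invariant under $b\mapsto gb^{-1}$, because $\chi(g)=0$. No conjugate of it contains a label of a generating loop. Suppose that $z_0\in Z(g)$ and $z_0az_0^{-1}\in\cX$. Comparing the values of $\lambda$ gives $z_0az_0^{-1}=zaz^{-1}$ with $\chi(z)=0$. Then $z^{-1}z_0\in Z(a)\cap Z(g)$, and so $\chi(z_0)=0$. Since $\chi\neq0$, Lemma~\ref{orderone} applies.
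\end{emf}

\begin{emf}{\em The remaining case.\/}
Let $M$ be not aspherical. Since $\chi\neq0$, the group $Z(g)$ is not cyclic and $g\neq1$. So $Z(g)$ is conjugate into the group $G_1$ of a prime summand $M_1$. By (H), $H_2(G_1)\neq0$, and hence $M_1$ is aspherical. Thus $G=G_1*G_2$ with $G_1$ torsion free and, by the Poincar\'e conjecture, $G_2\neq1$. Take $K_*$ in the punctured $M_1$, so that $Z(g)\subset G_1$. Choose $1\neq a\in G_2$ and put
\[
\cX=\{g^iza^{\pm1}z^{-1}g^j: z\in\ker\chi,\ i,j\in\Z\}.
\]
By the uniqueness of normal forms, $z_0az_0^{-1}\notin\cX$ if $\chi(z_0)\neq0$.

The group $\pi_1(\cF)$ is generated by loops inside the punctured $M_1$ and by loops with trivial trace. The labels of the former lie in $G_1$, which misses all $Z(g)$-conjugates of $\cX$. Let $\gamma$ have trivial trace, and let $\widetilde K_u$ be the corresponding loop of lifts. For $b\notin G_1$ let $N_b$ be the signed number of solutions $(u,\theta_1,\theta_2)\in S^1\times\R^2$ of
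\[
\widetilde K_u(\theta_2)=b\widetilde K_u(\theta_1).
\]
The elements $g^ibg^j$ are pairwise distinct. It follows that $2w_\cX(\gamma)$ is the sum of the $N_b$ over the double cosets $\langle g\rangle b\langle g\rangle\subset\cX$, and similarly for the conjugates of $\cX$.

It also follows that the solutions stay in a compact set when the two copies of $\gamma$ in this equation are deformed independently in the free loop space of $M$. So $N_b$ does not change if we make $\gamma$ fix the base point, and then let the two lines move one after the other. Each period of the moving line now sweeps out a class in $H_2(\widetilde M)$. Hence $N_b$ is a finite sum of intersection numbers of such classes with lifts of $K_*$. These numbers vanish, because $H_2(\widetilde M)=\pi_2(M)$ is generated by lifts of spheres disjoint from the punctured $M_1$. So Lemma~\ref{orderone} applies again.\qed
\end{emf}

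\subsection{Proof of statement c of Theorem~\ref{main}}\label{proofc}
Here $E\neq E_0$, so $E_s\neq0$ and $M$ is not aspherical. By Proposition~\ref{ambient}, $E=E_s=d\Z$ with $d>0$. Put $\eta(\gamma)=e(\gamma)/d$. Choose a basis $S_1,\dots,S_r$ of $P$ with $e(S_1)=d$ and $e(S_i)=0$ for $i>1$. Then
\[
E/E_0\cong\Z/m,\qquad m=\gcd\bigl(\kappa(S_2),\dots,\kappa(S_r)\bigr)\geq0.
\]
By the hypotheses, one of the following holds.
\begin{itemize}
\item $\cA$ contains $\Z/p$ for a prime $p$ dividing $m$.
\item $m=0$, $\cA$ contains $\Z$, and either $\kappa\neq0$ or $[K]$ has finite order. In this case put $p=0$.
\end{itemize}
It suffices to find a $\Z/p$-valued Vassiliev invariant of marked knots that is not $E$-invariant.

If $\kappa\neq0$, then $g$ is not conjugate into $\pi_1(N)$. So $Z(g)$ is cyclic, and all the classes $T_\gamma$ lie in $P$ by (H).

\begin{emf}{\em The case $\kappa\not\equiv0\pmod p$.\/}
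Then $\kappa(S_1)\not\equiv0\pmod p$. By Lemma~\ref{intersection}, the signed number of crossing changes in a loop $\gamma$ is congruent to $\pm\kappa(S_1)\eta(\gamma)$ modulo $p$. So the number of crossing changes along the marking path, taken modulo $p$, is an invariant of marked knots. It has order one and is not $E$-invariant. This is the invariant that Tchernov used in $S^1\times S^2$, reduced modulo $p$.
\end{emf}

From now on $\kappa\equiv0\pmod p$. If $p=0$, this means that $[K]$ has finite order, which we denote by $l$.

\begin{emf}{\em Some constants.\/}
Let $H=H_1(M)/\text{torsion}$. Choose $\alpha\in H$ and an integer $c\geq1$ with
\begin{equation}\label{alpha}
\alpha\cdot T_\gamma=c\,\eta(\gamma)\quad\text{for all loops }\gamma.
\end{equation}
If $\kappa=0$, take the Poincar\'e dual of $e$ and $c=d$. If $\kappa\neq0$, take $c=1$, which is possible because all $T_\gamma$ lie in the direct summand $P$.

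If $p>0$, let $q$ be the smallest power of $p$ not dividing $c$, and put $t=\zeta=\exp(2\pi i/q)$. Note that $\kappa\equiv0\pmod q$. If $p=0$, let $\zeta$ be a transcendental number of modulus one, and put $t=\zeta^l$ and $q=0$. In both cases
\[
\omega=t^c\neq1.
\]
Put $\cO=\Z[\zeta^{\pm1}]\subset\C$. A matrix is called \emph{monomial} if it is a permutation matrix with the ones replaced by powers of $\zeta$. Such matrices are unitary.
\end{emf}

\begin{lem}\label{rep}
There are a knot $J$, homologous to $K_*$ modulo $q$, and a representation $\rho_J$ of $\pi_1(M\setminus J)$ by monomial $k\times k$ matrices, for some $k$, with the following properties. The meridian of $J$ is sent to $tI$, and some element $b$ of class $\alpha$ is sent to a scalar matrix.
\end{lem}

\begin{proof}
If $p=0$, take $J=K_*$, $k=1$ and $\rho_J(\ell)=\zeta^{\ell\cdot\Sigma}$, where $\Sigma$ is a $2$-chain with $\p\Sigma=lK_*$.

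Let $p>0$. Since $\kappa\equiv0\pmod q$, we can take $J$ in the punctured $N$. All spheres in $N$ are null-homologous. So the class in $H^2(N;\Z/q)$ dual to $J$ comes from $H^2(\pi_1N;\Z/q)$. Fundamental groups of compact $3$-manifolds are good in the sense of Serre. (This rests on work of Wilton--Zalesskii, Agol, Wise and Cavendish; see~\cite{AFW}.) In particular, every class in $H^2(\pi_1N;\Z/q)$ vanishes on a subgroup of finite index.

Thus in some finite cover $N'$ of $N$ the preimage $J'$ of $J$ bounds a chain modulo $q$. Intersection with this chain gives a character of $\pi_1(N'\setminus J')$ that sends every meridian to $\zeta$. The induced representation $\rho$ of $\pi_1(N\setminus J)$ is monomial. It sends the meridian to $\zeta I$, because all lifts of the meridian are meridians of $J'$.

We have $\pi_1(M\setminus J)=\pi_1(N\setminus J)*F_r$. Choose a free basis $s_1,\dots,s_r$ of $F_r$ that is dual in homology to $S_1,\dots,S_r$. By~\eqref{alpha}, $\alpha$ is the class of $b=s_1^ca$ for some $a\in\pi_1(N\setminus J)$. Let $\rho_J$ be the sum of $c$ copies of $\rho$ on the first factor. Send $s_1$ to the block cyclic matrix with blocks $I,\dots,I,\rho(a)^{-1}$, and send the other $s_i$ to $I$. Then $\rho_J(s_1)^c=\rho_J(a)^{-1}$, so $\rho_J(b)=I$.
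\end{proof}

\begin{emf}{\em The polynomial of a marked knot.\/}
Fix a chain modulo $q$ with boundary $K_*-J$. For a path $\gamma$ from $K_*$ to a knot $K$, add to this chain the annulus swept out by $\gamma$. We get a chain $\Sigma$ with $\p\Sigma=K-J$. For a loop $\ell$ missing $K$ and $J$ put
\[
\rho_K(\ell)=t^{\ell\cdot\Sigma}\rho_J(\ell).
\]
When $\ell$ passes through $J$, the two factors change by inverse scalars. So $\rho_K$ is a monomial representation of the group of the exterior $X$ of $K$, and it sends the meridian $\mu$ to $tI$. It is carried along by isotopies of $K$ that extend $\gamma$.

Let $\Lambda=\cO[H]$, with monomials $x^\beta$ and with the involution that inverts $\zeta$ and all $x^\beta$. Put $\hat\rho_K(\ell)=x^{[\ell]}\rho_K(\ell)$. The pair $(X,\mu)$ has the simple homotopy type of a relative complex with equally many $1$-cells and $2$-cells and no other cells. Let $\Delta_K\in\Lambda$ be the determinant of its boundary matrix with coefficients in $\hat\rho_K$. This is the Reidemeister torsion of the pair, taken to be zero in the nonacyclic case. It is well defined up to a factor $\pm\zeta^jx^\beta$; see~\cite{Tu}. Therefore
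\[
\Delta_K\overline{\Delta_K}=\sum_{\beta\in H}\delta_\beta x^\beta
\]
has no indeterminacy. Put $y=x^\alpha$ and
\[
Q_K(y)=\sum_{j\in\Z}\delta_{j\alpha}\,y^j.
\]

Preceding $\gamma$ by a loop $\gamma'$ multiplies $\rho_K(\ell)$ by $t^{\ell\cdot T_{\gamma'}}$, and so multiplies $\delta_\beta$ by $t^{\beta\cdot T_{\gamma'}}$. By~\eqref{alpha} it replaces $Q_K(y)$ by $Q_K(\omega^{\eta(\gamma')}y)$. Hence \emph{$Q_K$ is an invariant of marked knots, and a generator of $E$ acts on it by $y\mapsto\omega y$.}
\end{emf}

\begin{lem}\label{finite}
The alternating sum of $Q_K$ over the resolutions of a marked singular knot with $n$ double points is divisible by $(t-1)^n$.
\end{lem}

\begin{proof}
Let $Y$ be the exterior of the singular knot. The representations of all the resolutions agree on $Y$. The exterior of a resolution is obtained from $Y$ by attaching one $2$-handle for each double point. The handle is attached along a curve on the four-punctured sphere around that point, and the curve separates the ends of one strand from the ends of the other. So the curves for the two resolutions of a double point are homologous on the punctured sphere.

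On the group of this punctured sphere $\hat\rho_K$ is scalar and its values are powers of $t$. Hence the Fox derivatives of the two curves are congruent modulo $t-1$. Index the resolutions by $\varepsilon\in\{0,1\}^n$. We see that the boundary matrix has the form $A+(t-1)\sum\varepsilon_iA_i$ with fixed matrices $A,A_i$ over $\Lambda$. Since $\bar t-1=-\bar t\,(t-1)$, the product $\Delta_K\overline{\Delta_K}$ is a polynomial over $\Lambda$ in the quantities $(t-1)\varepsilon_i$. Only the monomials containing every $\varepsilon_i$ contribute to the alternating sum.
\end{proof}

\begin{emf}\label{twist}{\em Twisting.\/}
Let $U\subset X$ be the boundary of a disk embedded in $M$ and transverse to $K$, and suppose that $\rho_K(U)=I$. Then $\hat\rho_K$ is trivial on the boundary of a tubular neighborhood of $U$. So it induces a representation for every surgery on $U$.

The $1/j$ surgery gives back $M$. It replaces $K$ by a knot $K'$ obtained by twisting the strands inside a ball around the disk. Frame and mark $K'$ using a regular homotopy inside this ball. Then the induced representation is $\hat\rho_{K'}$. Indeed, the two agree outside the ball. The ball meets $K'$ in a trivial tangle, so the loops outside it generate the group of $K'$.
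\end{emf}

\begin{lem}\label{nonzero}
There is a marked knot with $\Delta_K\neq0$.
\end{lem}

\begin{proof}
Choose $K$ and $\gamma$ for which $H^1(X;\rho_K)$, with coefficients in $\C^k$, has the smallest dimension. Suppose that a cocycle $\psi$ represents a nonzero class. As $t\neq1$, we can subtract a coboundary and assume that $\psi(\mu)=0$. Then
\[
\psi(\ell\mu\ell^{-1}\mu^{-1})=(1-t)\psi(\ell),
\]
and this is nonzero for some $\ell$. The commutator is represented by a curve $U$ as in~\ref{twist}, namely the boundary of two meridian disks joined by a band along $\ell$. Let $m_U$ be the meridian of $U$, and let $X_j$ be the result of the $1/j$ surgery, so that $X_0=X$.

The group $H^1(X_j)$ is the subspace of $H^1(X\setminus U)$ defined by the equation $\psi(m_U)+j\psi(U)=0$. All these subspaces contain the subspace $L$ defined by $\psi(m_U)=\psi(U)=0$, and $H^1(X_0)\neq L$. The torus $\p X$ is acyclic, and the cup product of two classes coming from $X\setminus U$ vanishes on its boundary. So for all $\psi,\psi'\in H^1(X\setminus U)$ we have
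\[
\langle\psi(m_U),\psi'(U)\rangle=\langle\psi(U),\psi'(m_U)\rangle,
\]
where the brackets denote the Hermitian product of $\C^k$.

If $\psi\in H^1(X_j)\setminus L$ and $\psi'\in H^1(X_{j'})\setminus L$ with $j\neq j'$, it follows that the nonzero vectors $\psi(U)$ and $\psi'(U)$ are orthogonal. Thus $H^1(X_j)=L$ for all but at most $k$ values of $j$. By~\ref{twist} this contradicts minimality.

So $H^1(X;\rho_K)=0$. The groups $H^0$ and $H^3$ vanish too, and the Euler characteristic of $X$ is zero. Hence $X$ is acyclic. The circle $\mu$ is also acyclic, so $\Delta_K$ does not vanish at $x=1$.
\end{proof}

\begin{lem}\label{notinvariant}
There is a marked knot with $Q_K(\omega y)\neq Q_K(y)$.
\end{lem}

\begin{proof}
Take $K$ from Lemma~\ref{nonzero}. The coefficient $\delta_0$ is the sum of the squared moduli of the coefficients of $\Delta_K$, so $Q_K\neq0$. We modify $K$ by the method that Levine~\cite{Le} used to realize Alexander polynomials.

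The exterior $X$ is acyclic over the field of fractions of $\Lambda$. So a framed null-homotopic knot $U\subset X$ has a $k\times k$ self-linking matrix over this field. It expresses the framing curve through the meridian of $U$ in the twisted homology of $X\setminus U$. A self-crossing change of $U$ adds $\pm(\hat\rho_K(\ell)+\hat\rho_K(\ell)^{-1})$ to this matrix, where $\ell$ is a loop at the double point.

Surgery on $U$ multiplies the torsion by the determinant of the self-linking matrix. To see this, drill out $U$ and a tunnel from $U$ to $\p X$. The two manifolds are recovered by attaching a $2$-handle along the meridian or along the framing curve. So their boundary matrices differ in one block row. Modulo the other rows, the new row is the old one multiplied by the self-linking matrix.

Start with a small $(+1)$-framed unknot in $X$, whose matrix is $I$. Make it clasp itself by a finger move along the element $b$ of Lemma~\ref{rep}. Note that $\hat\rho_K(b)=\zeta^jyI$ for some $j$. The clasp can be undone by a crossing change along a short arc. Push this arc once across $K$, and perform the crossing change along the new arc instead.

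The resulting knot $U$ is null-homotopic in $X$. In $M$ it is a $(+1)$-framed unknot, because the two arcs are isotopic there. The two crossing changes have opposite signs, and their loops differ by a meridian of $K$. So the self-linking matrix of $U$ is $v(y)I$, where
\[
v(y)=1+\nu y+\bar\nu y^{-1},\qquad \nu=\pm(1-t^{\pm1})\zeta^j\neq0.
\]
By~\ref{twist}, surgery on $U$ gives a marked knot $K'$ with $Q_{K'}=v^{2k}Q_K$.

Suppose that both $Q_K$ and $Q_{K'}$ are invariant under $y\mapsto\omega y$. Then so is $v^{2k}$, and $v(\omega y)$ is a constant multiple of $v(y)$. The constant terms show that $v(\omega y)=v(y)$. Hence $\omega=1$, a contradiction.
\end{proof}

\begin{emf}{\em End of the proof.\/}
By Lemma~\ref{notinvariant}, some coefficient of $Q_K$ is an $\cO$-valued invariant of marked knots that is not $E$-invariant. The powers of the ideal $(\zeta-1)$ have zero intersection. So for large $n$ the reduction of this coefficient modulo $(\zeta-1)^{n+1}$ is still not $E$-invariant. By Lemma~\ref{finite} the reduction has order $\leq n$.

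If $p=0$, the group $\cO/(\zeta-1)^{n+1}$ is free Abelian, and a suitable coordinate is the required $\Z$-valued invariant.

If $p>0$, this group is a finite $p$-group. A suitable coordinate is an invariant $\xi$ of order $\leq n$, with values in some $\Z/p^j$, that is not $E$-invariant. Then one of the base $p$ digits of $\xi$ is not $E$-invariant. By Lucas' theorem this digit is $\binom{\xi}{p^i}\bmod p$ for some $i<j$.

On the cube of resolutions of a singular knot, $\xi$ is the reduction of an integer polynomial of degree $\leq n$ in the coordinates $\varepsilon$. So the digit is the reduction of an integer-valued rational polynomial of degree $\leq np^i$. It is therefore a $\Z/p$-valued invariant of order $\leq np^i$.\qed
\end{emf}

\subsection{Proofs of Theorems~\ref{component} and~\ref{global}}\label{prooflast}
\begin{emf}{\em Proof of Theorem~\ref{component}.\/}
By \cite[Corollary~4]{CC}, a framed knot type is simple if and only if every element of $E$ is the value of $e$ on one of its self-isotopies. So {\bf b} implies {\bf c}. If {\bf c} holds, then $E$ acts trivially on the isotopy classes of marked knots, and {\bf a} follows from Proposition~\ref{marked}.

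Let $M$ be closed and $E\neq E_0$. Take $\cA=\Z/p$, where the prime $p$ is such that $E/E_0$ maps onto $\Z/p$. Then statement {\bf b} or statement {\bf c} of Theorem~\ref{main} shows that $\phi$ is not onto.\qed
\end{emf}

\begin{emf}{\em Proof of Theorem~\ref{global}.\/}
If $e$ vanishes on all tori or $M=T^3$, then $E=E_0$ for every component, and Theorem~\ref{component} applies.

Conversely, suppose that $\phi$ is an isomorphism for every $\cL$ and that $M\neq T^3$. Every free homotopy class contains Legendrian curves, so it suffices to show that $E=0$ for every component. We may assume that $b_1(M)>0$.

For contractible curves $[K]=0$, $E_0=0$ and $E=E_s$. So statement {\bf c} of Theorem~\ref{main} forces $E_s=0$. Statement {\bf b} then gives $E=E_0$ for every component. If $M$ is not aspherical, then $E_0\subset E_s=0$ by Proposition~\ref{ambient}, and we are done.

If $M$ is aspherical, then by~\ref{list} the center of $G$ is generated by one element $z$, possibly trivial. For $g=z$ we have $E_0=0$ by (H), and hence $E=0$. This means that $e$ vanishes on the torus defined by the commuting pair $(a,z)$ for every $a\in G$. By Proposition~\ref{ambient}, $E_0=0$ for every $g$. So $E=0$ for every component.\qed
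\end{emf}

\end{document}
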